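\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diag}{\operatorname{diag}}

\title{Reduced Self-Dual Systems\\ and the Bogoyavlensky Lattice of Order $N-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N=2k+1$, the self-dual $\Z_N$ graded lattice system of Fordy and Xenitidis has a reduction with $k$ components. Its symmetries are known to map to the Bogoyavlensky lattice when $N=3$. We prove that, for every odd $N$, they are related to the \emph{scalar} Bogoyavlensky hierarchy of order $N-1$ by an explicit B\"acklund correspondence, which reaches all regular solutions on both sides. We also prove that the master symmetry generates a commutative hierarchy, show that exactly its even members survive the reduction, and give the lowest of these, with its polynomial form, for all $N$.

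\medskip\noindent
\emph{Key words:} discrete integrable system; master symmetry; Miura transformation; Bogoyavlensky lattice

\noindent
\emph{Mathematics Subject Classification:} 37K10; 37K35; 37K60; 39A36
\end{abstract}

\section{Introduction}

The $\Z_N$ graded discrete Lax pairs of Fordy and Xenitidis \cite{FX1} give a large family of multicomponent lattice equations. Their symmetries are studied in \cite{FX2,FX3}, and their direct linearisation and Darboux transformations in \cite{Fu,Shi}. When $N=2k+1$ the family contains a self-dual system, which can be reduced from $2k$ to $k$ components. For $N=3$ the reduction is the equation of Mikhailov and Xenitidis \cite{MX}. Miura transformations take its lowest symmetry to the case $k=1$ of the Bogoyavlensky lattice \cite{B}
\begin{equation}\label{Bog}
\partial_t\chi_\nu=\chi_\nu\sum_{r=1}^{2k}(\chi_{\nu+r}-\chi_{\nu-r}),\qquad \nu\in\Z .
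\end{equation}

In \cite{FX2} the lowest symmetry of the reduced system was computed for $N=5$ and $7$, and was written in polynomial form for $N=5$. The same pattern was asserted for all $N$, and the commutativity of the hierarchy was left open. The polynomial systems were described as multicomponent generalisations of the Bogoyavlensky lattice, in the sense that they return to the case $N=3$ when components are set to zero. We know of no other link with a scalar lattice for $N\ge5$.

In this paper we show that no component has to be discarded. For every $k$, the full $k$-component hierarchy and the hierarchy of (\ref{Bog}) are modifications of the Lax hierarchy of a single scalar operator of order $N$. Determinant formulae then carry the solutions of each to solutions of the other (Theorem~\ref{main}). The two sets of fields satisfy $k$ explicit polynomial relations (Corollary~\ref{cor}), which for $k=1$ give the known Miura transformation. One step of the fully discrete system corresponds to $k$ Darboux transformations of the Bogoyavlensky lattice. We also prove the general statements on symmetries made in \cite{FX2}, with one correction: for $N\ge9$ the passage from $N$ to $N-2$ must remove the middle component, not the first.

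Several of our tools are standard. The calculus of difference Lax equations is that of \cite{K}. Miura transformations obtained from powers of the Bogoyavlensky Lax operator are described by Svinin \cite{S1}, and the polynomials in $\chi$ that we meet are those of \cite{S2}. Darboux transformations of (\ref{Bog}) and the associated lattice equations can be found in \cite{PN,AP}. The new ingredients are the scalar operator attached to the self-dual reduction and the recovery of the potentials from its eigenfunctions.

Section~\ref{sec2} recalls the Lax pair and Section~\ref{sec3} treats the hierarchy of the unreduced system. The reduction is the subject of Section~\ref{sec4}. Section~\ref{sec5} contains the Miura transformations and the main theorem, with the examples $N=3$ and $5$.

\section{The $\Z_N$-graded Lax pair}\label{sec2}

Let $N=2k+1\ge3$, and consider the level structure $(k,k+1;k,k+1)$, with quotient potentials $\phi^{(i)}_{m,n}$, $i\in\Z_N$, whose product is $1$. We suppress $n$ and denote its shift by a tilde. It is convenient to relabel the components by
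\[
f^j_m=\phi^{(kj-1)}_m,\qquad j\in\Z_N .
\]
The matrices $\Omega^k$ and $\Omega^{k+1}$ of \cite{FX2} then become $J$ and $J^{-1}$, where $(J\Psi)^j=\Psi^{j+1}$. Only the ratio of the lattice parameters $\alpha$, $\beta$ matters, so we set $\alpha=1$. The Lax pair is
\begin{gather}
\Psi_{m+1}=(U+\lambda J^{-1})\Psi_m,\qquad \tilde\Psi_m=(V+\lambda J^{-1})\Psi_m,\label{LP}\\
U=\diag(u^j)J,\quad V=\diag(v^j)J,\qquad
u^j_m=\frac{f^j_{m+1}}{f^{j+1}_m},\quad v^j_m=\beta\frac{\tilde f^j_m}{f^{j+1}_m}.\nonumber
\end{gather}
The two matrices have determinants $\lambda^N+1$ and $\lambda^N+\beta^N$. The compatibility condition is the lattice system
\begin{equation}\label{quad}
\tilde u^{j+1}_m-u^j_m=v^{j+1}_{m+1}-v^j_m,\qquad j\in\Z_N .
\end{equation}

Let $S$ be the shift in $m$. We use formal series in $S$ with finitely many negative powers. The subscripts $-$, $+$ and $0$ denote the part with negative powers, the part with non-negative powers and the coefficient of $S^0$. Put
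\[
\Lambda=J(S-U)=JS+\Lambda_0,\qquad G=S-U+V .
\]
Then (\ref{LP}) reads $\Lambda\Psi=\lambda\Psi$, $\tilde\Psi=G\Psi$. System (\ref{quad}) is equivalent to
\begin{equation}\label{quadop}
\tilde\Lambda G=G\Lambda ,
\end{equation}
since the coefficient of $S$ in (\ref{quadop}) is (\ref{quad}), and the remaining equation follows from it and the identity $\tilde U_mV_m=V_{m+1}U_m$. The column $f=(f^j)$ satisfies
\begin{equation}\label{vac}
\Lambda f=0,\qquad Gf=\beta\tilde f .
\end{equation}
Note that, for a given $r$, an operator of the form $\diag(\cdot)J^r$ is determined by its value on $f$.

\section{The hierarchy of symmetries}\label{sec3}

Define $\pi^j_m$ by
\begin{equation}\label{pi}
\frac{\pi^{j-1}_m}{\pi^{j+1}_m}=\frac{u^j_m}{u^{j-1}_{m-1}}=\frac{f^j_{m-1}f^j_{m+1}}{f^{j-1}_mf^{j+1}_m},\qquad \sum_{j\in\Z_N}\pi^j_m=1 .
\end{equation}
There is a unique solution, because the ratios have product $1$ and $j\mapsto j+2$ is a cycle of length $N$. We work in the ring $\cF$ generated by all $(f^j_m)^{\pm1}$ and $\pi^j_m$, and consider only sequences $f$ on which these are finite. The lowest symmetry and the master symmetry of \cite{FX2} are the derivations
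\begin{equation}\label{X1}
X^1(f^j_m)=\Big(\pi^j_m-\frac1N\Big)f^j_m,\qquad X^M(f^j_m)=m\,X^1(f^j_m),
\end{equation}
and the hierarchy is $X^{s+1}=[X^M,X^s]$.

\begin{Remark}
The functions $q$ of \cite{FX2} are $q^j=\alpha^{-N}\pi^{j+1}u^j$. We have multiplied both vector fields by $\alpha^N$, which agrees up to a constant with the examples of that paper. They then contain no $\alpha$, so the action of the master symmetry on $\alpha$ does not affect the commutators.
\end{Remark}

\subsection*{Lax form of the symmetries}

Put $T=J^{-1}S$. Since $\Lambda=J^2(T-\diag(u^{j-1}))$, the operator $\Lambda^N$ is a polynomial in $T$ with diagonal coefficients. Its constant term is $\Lambda_0^N=-\prod_j u^j=-1$.

\begin{Lemma}\label{lemA}
The operator $Q=1+\Lambda^N$ is invertible, and $(Q^{-1})_-=A:=\diag(\pi^j_mu^j_{m-1})T^{-1}$.
\end{Lemma}

\begin{proof}
Relation (\ref{pi}) gives $[A,\Lambda_0]=0$ and $AJS\Lambda_0^{-1}=-\diag(\pi^{j+2})$. The lowest term of $Q$ is $\sum_{r=0}^{N-1}\Lambda_0^rJS\Lambda_0^{N-1-r}$. Multiplying it on the left by $A$, we obtain
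\[
\sum_{r=0}^{N-1}\Lambda_0^r\diag(\pi^{j+2})\Lambda_0^{-r}=\sum_j\pi^j=1. \qedhere
\]
\end{proof}

Let $h(x)$ be a polynomial in $(1+x)^{-1}$ without constant term, and put $H=h(\Lambda^N)$, $B_h=H_-$. In $[B_h,\Lambda]=-[H_+,\Lambda]$ the left side has no positive powers of $S$ and the right side no negative ones. Hence
\[
[B_h,\Lambda]=-[H_0,\Lambda_0]=\diag(H_0^{j+2}-H_0^j)\Lambda_0 .
\]
Applying this to $f$, and writing $(B_hf)^j=\eta^jf^j$, we find $\eta^{j+1}_{m+1}-\eta^{j+2}_m=H_0^{j+2}-H_0^j$. It follows that $\sum_j\eta^j$ is invariant under $S$, so it is a constant $Nc_h$. The evolutionary derivation defined by
\[
X_h(f)=B_hf-c_hf
\]
therefore preserves $\prod_jf^j=1$. Since $X_h(\log u^{j+1})=\eta^{j+1}_{m+1}-\eta^{j+2}_m$, we also have
\begin{equation}\label{LaxM}
X_h(\Lambda)=[B_h,\Lambda].
\end{equation}

\begin{Theorem}\label{comm}
The derivations $X_h$ commute with one another and are symmetries of (\ref{quad}). Moreover
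\[
X^s=X_{h_s},\qquad h_s=(-x\partial_x)^{s-1}(1+x)^{-1}.
\]
In particular $[X^r,X^s]=0$ for all $r,s\ge1$.
\end{Theorem}

\begin{proof}
For two functions $h$, $\hat h$ write $B=B_h$, $\hat B=B_{\hat h}$. Then $[X_h,X_{\hat h}](f)$ is the result of applying to $f$ the operator
\[
X_h(\hat B)-X_{\hat h}(B)+[\hat B,B]=\big([B,\hat H]+[H,\hat B]-[B,\hat B]\big)_-=\big([H,\hat H]-[H_+,\hat H_+]\big)_-=0 .
\]

On a solution of (\ref{quadop}) we have $\tilde HG=GH$. Hence $\tilde BG-GB=GH_+-\tilde H_+G$ has only a term in $S^0$, which is of the form $\diag(\cdot)J$. So is $X_h(G)$. Differentiating $Gf=\beta\tilde f$ shows that the two agree on $f$, so $X_h(G)=\tilde BG-GB$. With (\ref{LaxM}) this gives $X_h(\tilde\Lambda G-G\Lambda)=0$ on solutions.

Since $(Af)^j=\pi^jf^j$, Lemma~\ref{lemA} gives $X^1=X_{h_1}$ and $X^M(f)=B_Mf$, with $B_M=m(A-1/N)$. Furthermore
\[
X^M(\Lambda)=[B_M,\Lambda]-\Lambda/N .
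\]
Indeed, the right side equals $[mA,JS]-\Lambda_0/N$, so both sides have the form $\diag(\cdot)J^2$, and they agree on $f$ by (\ref{vac}). Consequently $X^M(H)=[B_M,H]-(xh')(\Lambda^N)$, and
\begin{gather*}
X^M(B_h)=[B_M,B_h]+m[A,H_0]-B_{xh'},\\
X_h(B_M)=-m[H_+,Q^{-1}]_-=m[A,H_0].
\end{gather*}
Therefore
\[
[X^M,X_h](f)=\big(X^M(B_h)-X_h(B_M)+[B_h,B_M]\big)f=B_{-xh'}f .
\]
This differs from $X_{-xh'}(f)$ by a constant multiple of $f$. The constant is zero, because both derivations preserve $\prod_jf^j=1$. The formula for $X^s$ follows by induction.
\end{proof}

\section{The self-dual reduction}\label{sec4}

The duality of \cite{FX2} is the involution $f^j\mapsto1/f^{-j}$. The reduction is its fixed point set, taken with $\beta=-1$. System (\ref{quad}) then becomes
\begin{equation}\label{red}
f^j_m\tilde f^j_{m+1}\left(\frac1{f^{j+1}_{m+1}}+\frac1{\tilde f^{j+1}_m}\right)=f^{j-1}_{m+1}+\tilde f^{j-1}_m,\qquad j=1,\dots,k,
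\end{equation}
with $f^0=1$ and $f^{k+1}=1/f^k$. The original variables are $\phi^{(i)}=1/f^{2i+2}$ and $\phi^{(k-1-i)}=f^{2i+1}$.

On the reduction $\pi^{-j}=\pi^j$, and (\ref{pi}) gives
\begin{equation}\label{piP}
\pi^{2i+1}=P^{(i-1)}/P^{(k)},\qquad i=0,\dots,k,
\end{equation}
where $P^{(-1)}=\phi^{(-1)}=1$ and
\begin{gather*}
P^{(i)}_m=P^{(i-1)}_m\phi^{(i)}_{m-1}\phi^{(i)}_{m+1}\phi^{(k-1-i)}_m\phi^{(k-2-i)}_m\quad(0\le i<k),\qquad
P^{(k)}=P^{(k-1)}+2\sum_{i=-1}^{k-2}P^{(i)} .
\end{gather*}
For $k=1,2,3$ these are the functions listed in \cite{FX2}. We write $\Delta=S-S^{-1}$, and define $\sigma^j$ and $g^j$ by
\begin{equation}\label{g}
\sigma^0=0,\qquad \sigma^{j-1}-\sigma^{j+1}=\pi^j-\frac1N,\qquad g^j=\pi^j\,\Delta(\sigma^j).
\end{equation}
Both are odd in $j$.

\begin{Theorem}\label{redsym}
The flow $X^s$ preserves the reduction if and only if $s$ is even. The flows $X^{2s}$ are commuting symmetries of (\ref{red}), of order exactly $2s$. The lowest is $\partial_tf^j=g^jf^j$, that is,
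\begin{equation}\label{t2}
\partial_t\phi^{(i)}=\phi^{(i)}\frac{P^{(k-2-i)}}{P^{(k)}}\,\Delta\!\left(\frac{P^{(-1)}+P^{(0)}+\dots+P^{(i-1)}}{P^{(k)}}\right),\qquad i=0,\dots,k-1 .
\end{equation}
\end{Theorem}

\begin{proof}
The duality sends $\pi^j$ to $\pi^{-j}$. It therefore changes the signs of $X^1$ and $X^M$, and multiplies $X^s$ by $(-1)^s$. Put $g_s^j=X^s(\log f^j_m)$. On the reduction we obtain $g_s^{-j}=(-1)^{s+1}g_s^j$, whereas the condition for tangency is $g_s^{-j}=-g_s^j$. So the even flows reduce, and an odd flow reduces only if it vanishes there.

Since $X^s$ commutes with $X^1$,
\begin{equation}\label{rec}
g_{s+1}=\sum_r r\,\frac{\partial g_s}{\partial\log f_{m+r}}\,S^r(g_1).
\end{equation}
Thus $g_s$ involves only $f_{m-s},\dots,f_{m+s}$, and the Jacobians $\ell_s=\partial g_s/\partial\log f_{m+s}$ satisfy $\ell_{s+1}=s\,\ell_sS^s(\ell_1)$. They act on vectors whose components have sum zero. At $f\equiv1$, relation (\ref{pi}) gives $\ell_1=N^{-1}(J^{-1}-J)^{-1}$, so every $\ell_s$ is invertible there. This point belongs to the reduction. Hence the restriction of $g_s$ depends on $f_{m+s}$, and in particular is not zero. Commutativity and the symmetry property follow from Theorem~\ref{comm}.

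For $s=1$, relations (\ref{rec}) and (\ref{pi}) give
\[
g_2^{j-1}/\pi^{j-1}-g_2^{j+1}/\pi^{j+1}=\Delta(\pi^j).
\]
On the reduction $g_2^0=0$, so $g_2^j=g^j$. Finally, $\sigma^{2i+2}$ equals $-(\pi^1+\pi^3+\dots+\pi^{2i+1})$ up to a constant, and $\pi^{2i+2}=\pi^{2(k-1-i)+1}$. Now (\ref{piP}) gives (\ref{t2}).
\end{proof}

Formula (\ref{t2}) contains the three cases computed in \cite{FX2}. Since $h_2=x/(1+x)^2$ and
\[
(x\partial_x)^2h_2^r=r^2h_2^r-2r(2r+1)h_2^{r+1},
\]
the flows $X^2,X^4,\dots,X^{2s}$ span the same space as $Z^1,\dots,Z^s$, where
\[
Z^s=X_{h_2^s},\qquad Z^1=X^2 .
\]
From now on the reduction is imposed, and we use the basis $Z^s$.

\section{Miura transformations and the Bogoyavlensky lattice}\label{sec5}

\subsection{The polynomial systems}

The Miura variables of \cite{FX2} are affine functions of the $\pi^j$:
\[
\psi^{(i)}=2\pi^{2i+3}\quad(0\le i\le k-2),\qquad \psi^{(k-1)}=\pi^0-1 .
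\]

\begin{Proposition}
The map $f\mapsto\pi$ takes (\ref{t2}) to the polynomial system
\begin{equation}\label{poly}
\partial_t\pi^j=\pi^j\Big(\Gamma^j-\sum_{l\in\Z_N}\pi^l\Gamma^l\Big),
\end{equation}
where $g^j$ is given by (\ref{g}) and
\begin{equation}\label{Gamma}
\Gamma^0=0,\qquad \Gamma^{j-1}_m-\Gamma^{j+1}_m=g^j_{m+1}+g^j_{m-1}-g^{j-1}_m-g^{j+1}_m .
\end{equation}
For $k\ge2$ the constraint $\pi^k=0$, that is $\psi^{(\lfloor k/2\rfloor-1)}=0$, reduces (\ref{poly}) to the same system for $N-2$.
\end{Proposition}

\begin{proof}
Equations (\ref{Gamma}) are consistent because $\sum_jg^j=0$. Differentiating (\ref{pi}) gives (\ref{poly}).

Now let $\pi^k=\pi^{k+1}=0$, which is clearly an invariant constraint. Delete the sites $k$ and $k+1$ from the cycle $\Z_N$, so that $k-1$ and $k+2$ become neighbours. By (\ref{g}), $\Delta\sigma^{k+1}=\Delta\sigma^{k-1}$ and $\Delta\sigma^k=\Delta\sigma^{k+2}$. The remaining $g^j$ are therefore those of the shorter cycle, while $g^k=g^{k+1}=0$. The sum of (\ref{Gamma}) at $j=k-1$ and $j=k+1$ is (\ref{Gamma}) for the shorter cycle at $k-1$. The same holds for $j=k$ and $j=k+2$, and the other equations are unchanged.
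\end{proof}

\begin{Remark}
In \cite{FX2} it is stated that one passes from $N$ to $N-2$ by setting $\psi^{(0)}=0$ and lowering the other indices. This agrees with the Proposition for $N=5,7$. With the numbering above, which continues the one used there, it fails for $N\ge9$. Indeed, if $\pi^3=0$, then the coefficient of $\pi^1_{m+2}$ in $\partial_t\log(\pi^5_m/\pi^1_m)$ is $\pi^2_{m+1}+\pi^4_{m+1}$. The renamed system for $N-2$ would have only the first term.
\end{Remark}

\subsection{The scalar Lax operator}

Define scalar operators by
\begin{equation}\label{C}
C_0=2,\qquad C_1=f^1S,\qquad SC_j=u^jC_{j+1}+C_{j-1}\quad(j\ge1).
\end{equation}
Then $C_j=f^jS^j+\cdots$ contains only powers with the parity of $j$. When $f\equiv1$ these are Chebyshev polynomials in $S$. The central object is the monic, odd operator
\begin{equation}\label{L}
\cL=C_N=S^N+a^{(k-1)}S^{N-2}+\dots+a^{(1)}S^3+a^{(0)}S,\qquad a^{(k)}:=1 .
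\end{equation}

\begin{Lemma}\label{lemb}
Up to sign, $a^{(0)}_m$ is a Laurent monomial in $f$ times $P^{(k)}_{m+1}$. For $1\le i\le k$,
\begin{equation}\label{b}
\frac{a^{(i)}_m}{a^{(0)}_ma^{(0)}_{m+1}\cdots a^{(0)}_{m+2i}}=b^{(i)}_m:=(-1)^i\sum\epsilon(j_{2i})\,\pi^{j_0}_{m+1}\pi^{j_1}_{m+2}\cdots\pi^{j_{2i}}_{m+2i+1}.
\end{equation}
The sum is over $2k\ge j_0>j_1>\dots>j_{2i}\ge0$ with $j_r\equiv r\pmod2$, and $\epsilon(0)=1$, $\epsilon(j)=2$ for $j>0$.
\end{Lemma}

\begin{proof}
Put $d^0=d^1=1$, $d^{j+1}=-d^{j-1}/u^j$ and $\mu^j_m=d^j_{m+1}/(d^{j+1}_mu^j_m)$. With $C_j=d^j\hat C_j$, recurrence (\ref{C}) becomes
\[
\hat C_0=2,\qquad \hat C_1=\mu^0S,\qquad \hat C_{j+1}=\mu^jS\hat C_j+\hat C_{j-1}.
\]
Hence $a^{(i)}_m=d^N_m\sum\epsilon(j_{2i})\mu^{j_0}_m\mu^{j_1}_{m+1}\cdots\mu^{j_{2i}}_{m+2i}$, with the same range of summation.

By (\ref{pi}), $\mu^{j+2}_m/\mu^j_m=u^j_m/u^{j+1}_{m+1}=\pi^{j+2}_{m+1}/\pi^j_{m+1}$. So $\mu^j_m=\kappa_m\pi^j_{m+1}$ for even $j$ and $\mu^j_m=\kappa'_m\pi^j_{m+1}$ for odd $j$, where $\kappa_m=f^1_m/\pi^0_{m+1}$. The sum of $\epsilon(j)\pi^j$ over even $j$ is $1$, so $a^{(0)}=d^N\kappa$. This proves the first statement.

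Next, $\mu^1=-1$. From $d^{N-1}d^N=u^0$ and $u^{N-1}_m=u^0_{m+1}$ we get $\mu^{N-1}_m=1/(d^N_md^N_{m+1})$. Since $\pi^1=\pi^{N-1}$, it follows that $\kappa'_m=-d^N_md^N_{m+1}\kappa_m$. Thus $\kappa'_m\kappa_{m+1}=-a^{(0)}_ma^{(0)}_{m+1}$, which gives (\ref{b}).
\end{proof}

In particular $\cL$ is invertible as a series, and we may define
\[
\cB_s=(\cL^{-2s})_- .
\]

\begin{Proposition}\label{scalar}
Let $\Lambda\Psi=z^2\Psi$ and $y_m=z^{-m}\Psi^0_m$. Then $\cL y=(z^N+z^{-N})y$. The variation $\partial_tf=Z^s(f)$, $\partial_t\Psi=B_{h_2^s}\Psi$ gives $\partial_ty=\cB_sy$ and
\begin{equation}\label{Lax}
\partial_t\cL=[\cB_s,\cL].
\end{equation}
\end{Proposition}

\begin{proof}
\emph{The eigenvalue problem.} For $j\in\Z$ put $\xi^j_m=z^{-m-j}\Psi^j_m$. Then
\begin{equation}\label{xi}
\xi^j_{m+1}=u^j_m\xi^{j+1}_m+\xi^{j-1}_m,\qquad \xi^{j+N}=z^{-N}\xi^j .
\end{equation}
On the reduction $u^{-j}_m=f^{j-1}_m/f^j_{m+1}$, so $f^j\xi^{-j}$ also satisfies the first equation. We have
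\begin{equation}\label{even}
\xi^j+f^j\xi^{-j}=C_jy
\end{equation}
for $j=0,1$, and hence for all $j\ge0$. The case $j=N$ is $\cL y=\rho y$, with $\rho=z^N+z^{-N}$.

If $y=0$, then (\ref{even}) and (\ref{xi}) give $(z^N-z^{-N})\xi^j=0$. So for $z^{2N}\ne\pm1$ the map $\Psi\mapsto y$ is a bijection onto the $N$-dimensional space $\ker(\cL-\rho)$. Any polynomial in $S$ can be written as $\sum_qr_q\cL^q$ with $\deg r_q<N$. It follows that
\begin{equation}\label{faith}
\text{an operator of finite order which annihilates all these $y$, for all such $z$, is zero.}
\end{equation}

\emph{The time evolution.} For a scalar series $\mathcal X=\sum x_rS^{2r}$ and a row $e$ of $N$ series, put
\[
\mathcal X*e=\sum x_rS^{2r}e\,\Lambda^{-r}.
\]
This is an action of the ring of series in $S^2$, and it commutes with right multiplication by functions of $\Lambda$. Let $e^0$ be the unit row with $e^0\Psi=\Psi^0$. We claim that
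\[
\cL^2*e^0=e^0(\Lambda^N+2+\Lambda^{-N}).
\]
The difference of the two sides, multiplied on the right by $\Lambda^N$, is a row polynomial in $S$. It annihilates every $\Psi$, because $\cL^2y=\rho^2y$. Writing it as $\sum r_q\Lambda^q$, with rows $r_q$ over $\cF$, we see that it is zero.

It follows that $\cL^{-2s}*e^0=e^0h_2(\Lambda^N)^s$. Now $S^{2r}e^0\Lambda^{-r}$ contains only negative powers of $S$ if $r<0$, and only non-negative powers if $r\ge0$. Taking negative parts, we get $\cB_s*e^0=e^0B_{h_2^s}$. Applied to $\Psi$, this is $\partial_ty=\cB_sy$.

By (\ref{LaxM}) the variation preserves $\Lambda\Psi=z^2\Psi$, and hence $\cL y=\rho y$. So $\partial_t\cL-[\cB_s,\cL]$ annihilates every $y$, and (\ref{faith}) gives (\ref{Lax}).
\end{proof}

\subsection{The correspondence with the Bogoyavlensky hierarchy}

Let $D$ be the shift on a finer lattice $\nu\in\Z$. In modified form, the Bogoyavlensky hierarchy of order $2k$ is
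\begin{equation}\label{K}
\partial_tK=\big[(K^{-2ks})_-,K\big],\qquad K=D^N+wD,\qquad s=1,2,\dots,
\end{equation}
where $K^{-2k}$ is expanded in ascending powers of $D^{2k}$. For $s=1$ this reads
\begin{equation}\label{w}
\partial_t\log w_\nu=\chi_{\nu-2k}-\chi_\nu,\qquad \chi_\nu=\frac1{w_\nu w_{\nu+1}\cdots w_{\nu+2k}},
\end{equation}
so $\chi$ satisfies (\ref{Bog}).

We place our lattice at the points $\nu=km$, so that $S=D^k$. The operator $K^i$ takes a function on $k\Z$ to a function on $k\Z-i$. If we label the point $km+k-i$ by $m$, it acts as
\begin{equation}\label{R}
\cR_i=(S^2+w_{km+k-i})\cdots(S^2+w_{km+k-1})S,\qquad i=0,\dots,k .
\end{equation}
In particular $K^k=\cR_k$ has the form (\ref{L}). Since $\partial_tK^i=[(K^{-2ks})_-,K^i]$, the operator $\cL=K^k$ satisfies (\ref{Lax}), and
\begin{equation}\label{Rt}
(\partial_t\cR_i+\cR_i\cB_s)\theta=0\qquad\text{whenever }\cR_i\theta=0 .
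\end{equation}
Thus $f\mapsto\cL$ and $w\mapsto\cL$ are Miura transformations to the same hierarchy. To invert the first we use the operators
\begin{equation}\label{Aj}
\cA_j=f^jC_{N-j}-C_j .
\end{equation}
Here $\cA_0=\cL-2$, and for $1\le j\le k$
\begin{gather}
\cA_j=S^{N-j}-f^jS^j+(\text{powers }S^q\text{ with }q\in I_j),\label{shape}\\
I_j=\big(\{j-2,j-4,\dots\}\cup\{N-j-2,N-j-4,\dots\}\big)\cap\Z_{\ge0}.\nonumber
\end{gather}
Each set $I_j$ has $k$ elements.

\begin{Lemma}\label{lemW}
For $z=1$, the functions $y=\Psi^0$ form the $(k+1)$-dimensional space $W=\ker\cA_k$. For $y\in W$ and $0\le j\le k$ we have $\cA_jy=0$ and $\big(Z^s(\cA_j)+\cA_j\cB_s\big)y=0$.
\end{Lemma}

\begin{proof}
For $z=1$ the sequence $\xi^j=\Psi^j$ is periodic in $j$, and (\ref{even}) gives $\cA_jy=0$. The involution $\Psi^j\mapsto f^j\Psi^{-j}$ splits the solutions into even and odd ones, forming spaces of dimensions $k+1$ and $k$. By (\ref{even}), an even solution is determined by $y$, so these $y$ span a space of dimension $k+1$. The operator $\cA_k$ is monic of order $k+1$, and its constant term is $\pm2$ times a monomial, so this space is its whole kernel. The last equation is the variation of $\cA_jy=0$, by Proposition~\ref{scalar}.
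\end{proof}

In what follows, a \emph{regular} solution is holomorphic in $t$ on a disc about $0$, with no zeros of $f^j$ and $P^{(k)}$, or of $w$, or of $a^{(0)}$, as appropriate. If $\cL$ solves (\ref{Lax}), then $\partial_ty=\cB_sy$ is a finite linear system of ordinary differential equations on each space $\ker(\cL-\rho)$. We call its solutions \emph{generic} if none of the determinants below vanishes at $t=0$. Each determinant involves only values that can be prescribed freely, so this excludes only countably many hypersurfaces of initial data.

\begin{Theorem}\label{main}
Let $N=2k+1$ and $s\ge1$. Let $\cL(t)$ be a regular solution of (\ref{Lax}) of the form (\ref{L}).
\begin{enumerate}
\item[(a)] Let $\theta^1,\dots,\theta^k$ be generic solutions of $\cL\theta=0$, $\partial_t\theta=\cB_s\theta$. Put $\tau^0=1$ and $\tau^i_m=\det(\theta^p_{m+2q-1})_{p,q=1}^i$. Then
\begin{equation}\label{wtau}
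w_{km+k-i}=-\frac{\tau^i_{m+2}\,\tau^{i-1}_m}{\tau^i_m\,\tau^{i-1}_{m+2}},\qquad i=1,\dots,k,
\end{equation}
is a meromorphic solution of the Bogoyavlensky flow (\ref{K}), and $K^k=\cL$.
\item[(b)] Let $y^1,\dots,y^{k+1}$ be generic solutions of $\cL y=2y$, $\partial_ty=\cB_sy$. Let $[I_j,r]_m$ denote $\det(y^p_{m+q})$, where $q$ runs through $I_j$ and then takes the value $r$. Then
\begin{equation}\label{fdet}
f^j_m=\frac{[I_j,N-j]_m}{[I_j,j]_m},\qquad j=1,\dots,k,
\end{equation}
is a meromorphic solution of the self-dual flow $Z^s$, and $C_N=\cL$.
\item[(c)] Every regular solution of (\ref{K}) is obtained by (a) from $\cL=K^k$. Every regular solution of $Z^s$ is obtained by (b) from $\cL=C_N$.
\end{enumerate}
Hence every regular solution of either hierarchy gives solutions of the other, and can be recovered from any of them.
\end{Theorem}

\begin{proof}
(a) Since $\tau^i\ne0$, there is a unique monic operator $\cR_i$ in $S,S^3,\dots,S^{2i+1}$ which annihilates $\theta^1,\dots,\theta^i$. Cramer's rule gives $\cR_{i-1}\theta^i=\tau^i/\tau^{i-1}$. By uniqueness, $\cR_i=(S^2+w_{km+k-i})\cR_{i-1}$, with $w$ as in (\ref{wtau}), and $\cR_k=\cL$. So these are the operators (\ref{R}).

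Differentiating $\cR_i\theta^p=0$ gives $(\partial_t\cR_i+\cR_i\cB_s)\theta^p=0$ for $p\le i$. These equations determine $\partial_t\cR_i$, again because $\tau^i\ne0$. By (\ref{Rt}), the variation of $\cR_i$ along (\ref{K}) satisfies the same equations, so the two coincide. The lowest coefficients of the $\cR_i$ determine $w$, which therefore satisfies (\ref{K}).

(b) Since $[I_j,j]\ne0$, there is a unique operator $\cA'_j$ of the shape (\ref{shape}) which annihilates all the $y^p$. By Cramer's rule its coefficient $f^j$ is (\ref{fdet}). Extend $f$ by the reduction, and put $\cA'_0=\cL-2$ and $\cA'_{k+1}=-\cA'_k/f^k$. We claim that
\begin{equation}\label{Arec}
S\cA'_j=u^j\cA'_{j+1}+\cA'_{j-1},\qquad j=1,\dots,k .
\end{equation}
The difference of the two sides annihilates all the $y^p$. Its coefficients of $S^{N-j+1}$ and $S^{j+1}$ are $1-1=0$ and $-f^j_{m+1}+u^j_mf^{j+1}_m=0$. Its remaining powers lie in $I_{j+1}\cup\{N-j-1\}$ if $j<k$, and in $I_k\cup\{k\}$ if $j=k$. The corresponding determinant is not zero, so the difference vanishes.

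Separate the odd and even powers by writing $\cA'_j=f^jC'_{N-j}-C'_j$ for $0\le j\le k$, where $C'_r$ has the parity of $r$. This formula then holds also for $j=k+1$. We have $C'_0=2$, $C'_1=f^1S$ and $C'_N=\cL$. Since $u^{N-j}_m=f^{j-1}_m/f^j_{m+1}$, the two parity components of (\ref{Arec}) are the recurrence (\ref{C}) at $j$ and at $N-j$. Hence $C'_r=C_r$ for $0\le r\le N$, so $C_N=\cL$ and $\cA'_j=\cA_j$. Lemma~\ref{lemb} shows that $P^{(k)}\ne0$, and the $y^p$ form a basis of $W$.

Differentiating $\cA_jy^p=0$ and comparing with Lemma~\ref{lemW}, we see that $\partial_t\cA_j-Z^s(\cA_j)$ annihilates all the $y^p$. Its powers lie in $I_j\cup\{j\}$, so it is zero. The coefficient of $S^j$ gives $\partial_tf^j=Z^s(f^j)$.

(c) Given $w$, choose $\theta^i\in\ker\cR_i$ at $t=0$ so that $\cR_{i-1}\theta^i$ is non-zero at two consecutive sites. It is then non-zero everywhere, since it is annihilated by $S^2+w_{km+k-i}$. By (\ref{Rt}) the evolution preserves $\ker\cR_i$. The relation $\tau^i=\tau^{i-1}\cR_{i-1}\theta^i$ shows that the $\theta^i$ are generic and gives (\ref{wtau}).

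Given $f$, take a basis of $W$, a space which the evolution preserves by Lemma~\ref{lemW}. From $\cA_jy^p=0$ we get $[I_j,N-j]=f^j[I_j,j]$. For $j=k$, and for $j=k-1$ when $k\ge2$, the set $I_j\cup\{j\}$ is $\{0,\dots,k\}$. Its determinant is the Casoratian of $W$, which is not zero. For $j\ge3$ we have $I_j\cup\{N-j\}=I_{j-2}\cup\{j-2\}$. By descending induction all the determinants are non-zero, and (\ref{fdet}) holds.
\end{proof}

For the lowest flow the correspondence can be written without determinants.

\begin{Corollary}\label{cor}
Every nowhere vanishing solution $\pi$ of the polynomial system (\ref{poly}) is related to meromorphic solutions $\chi$ of the Bogoyavlensky lattice (\ref{Bog}) by
\begin{equation}\label{rel}
(1+\chi_{km}S^2)(1+\chi_{km+1}S^2)\cdots(1+\chi_{km+k-1}S^2)=1+\sum_{i=1}^kb^{(i)}_mS^{2i},
\end{equation}
where $b^{(i)}$ are the polynomials (\ref{b}). Conversely, every nowhere vanishing solution of (\ref{Bog}) is related in this way to meromorphic solutions of (\ref{poly}).
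\end{Corollary}

\begin{proof}
Given $\pi$, solve (\ref{pi}) for $f$ at $t=0$ and integrate $\partial_t\log f^j=g^j$. By (\ref{Gamma}), relation (\ref{pi}) then holds for all $t$, so $f$ solves $Z^1$. In the same way, (\ref{w}) lifts any $\chi$ to a solution $w$ of (\ref{K}). By Theorem~\ref{main}, it remains to derive (\ref{rel}) from $K^k=C_N$.

Expand $\cR_k$, choosing $S^2$ in the factors numbered $0\le l_1<\dots<l_i\le k-1$. The resulting coefficient is the product $w_{km}\cdots w_{k(m+2i+1)-1}$ with $i$ blocks of $N$ consecutive factors omitted. The $r$th block starts at $k(m+2r-2)+l_r$. The full product equals $a^{(0)}_m\cdots a^{(0)}_{m+2i}$, so (\ref{b}) gives
\[
b^{(i)}_m=\sum_{l_1<\dots<l_i}\ \prod_{r=1}^i\chi_{k(m+2r-2)+l_r}.
\]
This is the coefficient of $S^{2i}$ in (\ref{rel}).
\end{proof}

\subsection*{The case $N=3$}

Here $\psi=\pi^0-1=-2\pi^1$, and (\ref{rel}) is the substitution
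\[
\chi_m=-\tfrac14\psi_{m+1}\psi_{m+2}(\psi_{m+3}+1).
\]
Up to a reflection and shift of $m$ and a scaling of $t$, this is the Miura transformation in \cite{FX2}.

\subsection*{The case $N=5$}

Put $p=\pi^1=-\frac12(\psi^{(0)}+\psi^{(1)})$, $q=\pi^2=\frac12\psi^{(0)}$ and $r=\pi^0=\psi^{(1)}+1$. The two-component system is related to the Bogoyavlensky lattice of order four by
\begin{align*}
\chi_{2m}+\chi_{2m+1}&=-(p_{m+1}p_{m+2}+p_{m+1}q_{m+2}+q_{m+1}p_{m+2})\,r_{m+3}-2p_{m+1}q_{m+2}q_{m+3},\\
\chi_{2m}\,\chi_{2m+5}&=p_{m+1}q_{m+2}q_{m+3}p_{m+4}r_{m+5}.
\end{align*}

\begin{Remark}
Finding $\chi$ from (\ref{rel}) means factorising an operator of degree $k$ in $S^2$. There is nothing to do when $k=1$, which explains why a direct substitution appears for $N=3$. For $k\ge2$ the factorisation requires solutions of the linear equation $\cL\theta=0$, and the relation is a B\"acklund correspondence. We make no claim about the existence of other, direct substitutions in that case.
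\end{Remark}

\subsection{The fully discrete system}

Finally we identify the shift in $n$. Let $E_0=0$ and $E_1=f^1$, and define $E_j$ by the recurrence in (\ref{C}). Then $E=E_N$ is monic of degree $k$ in $S^2$.

\begin{Proposition}
Let $f$, $\tilde f$ be consecutive rows of a solution of (\ref{red}). Then $\cL E=E\tilde\cL$, and $E$ annihilates a $k$-dimensional subspace $W'$ of $\ker(\tilde\cL-2)$.

Suppose also that $\tilde K^k=\tilde\cL$ and $\gamma^k=2$. Then a basis of $W'$ extends to eigenfunctions of $\tilde K$ with eigenvalue $\gamma$. Whenever the $k$ successive Darboux transformations with these eigenfunctions are non-singular, they produce an operator $K$ with $K^k=\cL$.
\end{Proposition}

\begin{proof}
Put $\tilde y_m=z^{-m-1}\tilde\Psi^0_m$. By (\ref{LP}), $f^1\tilde y=f^1\xi^{-1}-\xi^1$. As in (\ref{even}), it follows that
\[
f^j\xi^{-j}-\xi^j=E_j\tilde y,\qquad\text{and so}\qquad E\tilde y=(z^N-z^{-N})y .
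\]
Thus $\cL E-E\tilde\cL$ annihilates every $\tilde y$, and is zero by (\ref{faith}). For $z=1$ the same formulae show that the odd solutions $\Psi$ are mapped injectively to $\ker E\cap\ker(\tilde\cL-2)$. Their image is $W'$.

Extend $\tilde y\in W'$ by zero to the finer lattice. Then $Y=\sum_{i=0}^{k-1}\gamma^{-i}\tilde K^i\tilde y$ agrees with $\tilde y$ on $k\Z$ and satisfies $\tilde KY=\gamma Y$. The Darboux transformation is defined by $\Phi=D^{2k}-Y_{\nu+2k}/Y_\nu$. Right division gives $\Phi\tilde K=K'\Phi+cD$, with $K'$ of the form (\ref{K}), and applying this to $Y$ shows that $c=0$.

After $k$ steps we have $\mathcal E\tilde K=K\mathcal E$, where $\mathcal E$ is monic of degree $k$ in $D^{2k}$. On $k\Z$, both $\mathcal E$ and $E$ annihilate $W'$ and $(-1)^mW'$. These spaces are independent, as they belong to the eigenvalues $2$ and $-2$ of $\tilde\cL$. Hence $\mathcal E=E$ on $k\Z$, and $K^kE=E\tilde\cL=\cL E$ gives $K^k=\cL$.
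\end{proof}

\end{document}
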